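\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\pl}{\partial}
\newcommand{\bbar}{\overline}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\vg}{\overset{v}{\nabla}}
\newcommand{\hg}{\overset{h}{\nabla}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\title[X-Ray Transform on Asymptotically Hyperbolic Manifolds]
{A Short Proof of Injectivity of the X-Ray Transform on Asymptotically
Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Graham, Guillarmou, Stefanov and
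Uhlmann on the kernel of the X-ray transform on asymptotically hyperbolic
manifolds, including the case of hyperbolic trapping. It uses neither
microlocal analysis nor expansions in spherical harmonics.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the injectivity
theorem of Graham-Guillarmou-Stefanov-Uhlmann \cite{GGSU} for the geodesic
X-ray transform.

Throughout, $M$ is the interior of a compact connected manifold $\bbar{M}$
of dimension $n+1\geq 2$ with non-empty smooth boundary, and $\rho\geq 0$
is a smooth boundary defining function. A metric $g$ on $M$ is
\emph{asymptotically hyperbolic} if $\bbar{g}:=\rho^2g$ is the restriction
of a smooth metric on $\bbar{M}$ for which $|d\rho|_{\bbar{g}}=1$ along
$\pl\bbar{M}$. Such a metric is complete and has bounded curvature
\cite{Ma}.

Let $\varphi_t$ be the geodesic flow on the unit tangent bundle $SM$ and
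let $X$ be its generator. We equip $SM$ with the Sasaki metric and the
Liouville measure. The \emph{trapped set}
\[
K:=\{z\in SM;\ \inf_{t\in\rr}\rho(\varphi_t(z))>0\}
\]
is called \emph{hyperbolic} if $T(SM)$ has a continuous invariant splitting
$\rr X\oplus E_s\oplus E_u$ over $K$ such that, for some $C,\nu>0$ and all
$t\geq 0$,
\begin{equation}\label{hyp}
|d\varphi_t\,\xi|\leq Ce^{-\nu t}|\xi|\quad(\xi\in E_s),\qquad
|d\varphi_{-t}\,\xi|\leq Ce^{-\nu t}|\xi|\quad(\xi\in E_u).
\end{equation}
The \emph{X-ray transform} of a symmetric tensor
$f\in\rho^{1-m}C^\infty(\bbar{M};\otimes_S^mT^*\bbar{M})$ is
\[
I_mf(\gamma):=\int_\rr f(\dot\gamma(t),\dots,\dot\gamma(t))\,dt,
\]
where $\gamma$ ranges over the unit speed geodesics along which $\rho\to0$
in both time directions. The integral converges by Lemma~\ref{escape}. We
write $D$ for the symmetrized covariant derivative.

\begin{theo}[{\cite[Theorem 1]{GGSU}}]\label{main}
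Suppose that $(M,g)$ is asymptotically hyperbolic, has no conjugate points,
and that $K$ is empty or hyperbolic. Suppose that
$f\in\rho^{1-m}C^\infty(\bbar{M};\otimes_S^mT^*\bbar{M})$ and $I_mf=0$.
\begin{itemize}
\item[(i)] For $m=0$, we have $f=0$.
\item[(ii)] For $m=1$, we have $f=dq$ with $q\in\rho C^\infty(\bbar{M})$.
\item[(iii)] For $m>1$ and $g$ of non-positive curvature, we have $f=Dq$
with $q\in\rho^{2-m}C^\infty(\bbar{M};\otimes_S^{m-1}T^*\bbar{M})$.
\end{itemize}
\end{theo}

For functions on hyperbolic space this is due to Helgason \cite{He}, and
Cartan-Hadamard manifolds are treated by Lehtonen \cite{Le} and
Lehtonen-Railo-Salo \cite{LRS}. Later work in the asymptotically hyperbolic
setting concerns local injectivity (Eptaminitakis-Graham \cite{EpGr}),
stability (Eptaminitakis \cite{Ep}) and tensors on surfaces
(Eptaminitakis-Monard-Zou \cite{EMZ}).

On compact manifolds with boundary, the energy method originates with
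Mukhometov \cite{Mu}. It was developed for tensors by Pestov-Sharafutdinov
\cite{PeSh} and Paternain-Salo-Uhlmann \cite{PSU}; see also the recent
preprint \cite{TT} on simple manifolds. Guillarmou \cite{Gu} allowed
hyperbolic trapping by means of the microlocal theory of Dyatlov-Guillarmou
\cite{DyGu}. Chen-Erchenko-Gogolev \cite{CEG} embed manifolds of this kind,
under additional hypotheses, in closed Anosov manifolds, where shadowing
arguments are available.

We keep the plan of \cite{GGSU}: use short geodesics to make $f$ vanish to
infinite order at the boundary, solve $Xu=f$, and apply the Pestov identity
to $u$. Each step is carried out by simpler means.

The main change concerns trapping. In \cite{GGSU}, $u$ is shown to be smooth
across $K$ through the wave front set of the resolvent of $X$, which rests on
the anisotropic Sobolev spaces of \cite{DyGu,Gu}. We prove directly from
\eqref{hyp} that any solution on $SM\setminus K$ has a locally Lipschitz
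extension (Proposition~\ref{removable}), and this suffices. We need neither
stable manifolds, nor shadowing, nor the fact that $K$ has measure zero. The
proof combines invariant cones (see \cite{KaHa}) with Liv\v{s}ic's summation
along contracting directions \cite{Li}. Pestov identities have been used in
low regularity before, for instance in \cite{Le,LRS,IlKy}.

For (iii), we subtract from $u$ its fiberwise projection onto tensors of rank
$m-1$, much as low modes are removed in \cite{PSU}. One orthogonality
relation then gives the cross term in the Pestov identity a sign, playing
the role that the solenoidal gauge has in \cite{PeSh}. This replaces the
spherical harmonic estimates and the vanishing theorem for conformal Killing
tensors used in \cite{GGSU}.

Finally, at infinity we work only on the unit sphere bundle of $\bbar{g}$,
which is the $0$-sphere bundle of Mazzeo-Melrose \cite{MaMe}. The flow
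extends smoothly to this compact manifold, so short geodesics are handled by
dominated convergence, with no normal form for $g$ and no $b$-cotangent
bundle.

No result of \cite{GGSU} is assumed. Beyond textbook facts, we quote only the
commutator formulas \eqref{comm} and \eqref{comm3}.

\section{The geodesic flow near infinity}

\subsection{The flow on the compactified unit tangent bundle}
Let $\bbar{S}$ be the unit tangent bundle of $(\bbar{M},\bbar{g})$. We
identify $(x,v)\in SM$ with the interior point $(x,\theta)$ of $\bbar{S}$
given by $v=\rho\theta$. Let $\bbar{\nabla}$ be the connection of $\bbar{g}$,
let $N$ be the $\bbar{g}$-gradient of $\rho$, and set
$\sigma:=d\rho(\theta)$. By the conformal change formula
\[
\nabla_vv=\bbar{\nabla}_vv-2\rho^{-1}d\rho(v)\,v
+\rho^{-1}|v|_{\bbar{g}}^2\,N,
\]
the geodesic equation of $g$ reads
\begin{equation}\label{flow}
\dot{x}=\rho\theta,\qquad \bbar{\nabla}_t\theta=\sigma\theta-N.
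\end{equation}
Hence $X$ extends to a smooth vector field on $\bbar{S}$ with
$X\rho=\sigma\rho$. It is tangent to the boundary, so $\varphi_t$ extends to
a smooth flow on $\bbar{S}$. Define
\[
\Omega:=SM\setminus K,\qquad
\Omega_\pm:=\{z\in SM;\ \rho(\varphi_t(z))\to0\text{ as }t\to\pm\infty\}.
\]

\begin{lemm}\label{escape}
For $\eps>0$ small and
$W_\pm:=\{z\in SM;\ \rho<\eps,\ \pm\sigma\leq0\}$, one has
\begin{equation}\label{decay}
\rho(\varphi_{\pm t}(z))\leq 2e^{-t/2}\rho(z),\qquad z\in W_\pm,\ t\geq0.
\end{equation}
The set $\Omega_\pm$ is the union of the orbits meeting the interior of
$W_\pm$. Moreover $K$ is compact, $\Omega=\Omega_+\cup\Omega_-$, and each
of $\Omega_\pm$ is open and dense in $\Omega$.
\end{lemm}
\begin{proof}
By \eqref{flow},
$X\sigma=\sigma^2-|N|^2_{\bbar{g}}+\rho\bbar{\nabla}^2\rho(\theta,\theta)$.
For $\eps$ small we thus have $d\rho\neq0$ and
\[
X^2(\rho^{-1})=\rho^{-1}(\sigma^2-X\sigma)\geq\tfrac14\rho^{-1}
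\quad\text{on }\{0<\rho<\eps\}.
\]
Along the forward orbit of $z\in W_+$, the function $\rho^{-1}$ therefore
increases and is at least $\rho(z)^{-1}\cosh(t/2)$. With time reversal, this
gives \eqref{decay}.

If $\rho$ drops below $\min(\eps,\rho(z))$ on the forward orbit of a point
$z$, then at some time $\rho<\eps$ and $\sigma<0$. This, and the same remark
for backward orbits, gives the description of $\Omega_\pm$ and shows that
$K=SM\setminus(\Omega_+\cup\Omega_-)$. So $\Omega_\pm$ are open and $K$ is a
closed subset of $\{\rho\geq\eps\}$.

For $c>0$, let $\Lambda_c$ be the compact set of points whose forward orbit
lies in $\{\rho\geq c\}$. The sets $\varphi_j(\Lambda_c)$, $j=0,1,\dots$,
have the same finite measure and decrease to a subset of $K$. Hence
$\Lambda_c\setminus K$ is a null set, and so is
$\Omega\setminus\Omega_+=\bigcup_{k\geq1}(\Lambda_{1/k}\setminus K)$. The
same holds for $\Omega_-$.
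\end{proof}

\subsection{Short geodesics and Taylor series at the boundary}
We identify a symmetric tensor $f$ on $M$ with the function $f(v,\dots,v)$ on
$SM$, so that $Dq=Xq$. Let $\mc{P}_m\subset C^\infty(\bbar{S})$ consist of
the functions $P(\theta,\dots,\theta)$ with
$P\in C^\infty(\bbar{M};\otimes^m_ST^*\bbar{M})$, and put $\mc{P}_{-1}=0$.
Since $v=\rho\theta$,
\[
\rho^{k-m}C^\infty(\bbar{M};\otimes^m_ST^*\bbar{M})=\rho^k\mc{P}_m.
\]
In all three cases, Theorem~\ref{main} thus asserts that
$f\in\rho\mc{P}_m$ equals $Xq$ for some $q\in\rho\mc{P}_{m-1}$. For
$Q\in\mc{P}_j$, equation \eqref{flow} gives
\[
XQ=\rho(\bbar{\nabla}Q)(\theta,\dots,\theta)+j\sigma Q
-j|\theta|^2_{\bbar{g}}\,Q(N,\theta,\dots,\theta)\in\mc{P}_{j+1}.
\]
As $X(\rho^kQ)=\rho^k(X+k\sigma)Q$, it follows that $X$ maps
$\rho^k\mc{P}_{m-1}$ into $\rho^k\mc{P}_m\cap\ker I_m$ for $k\geq1$. We call
a function \emph{flat} if it is smooth in a neighborhood of $\pl\bbar{S}$ in
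$\bbar{S}$ and vanishes to infinite order at $\pl\bbar{S}$.

\begin{prop}\label{taylor}
If $f\in\rho\mc{P}_m$ and $I_mf=0$, then $f-Xq$ is flat for some
$q\in\rho\mc{P}_{m-1}$.
\end{prop}
\begin{proof}
Suppose $f\in\rho^k\mc{P}_m\cap\ker I_m$ with $k\geq1$. We will find
$Q\in\mc{P}_{m-1}$ with $f-X(\rho^kQ)\in\rho^{k+1}\mc{P}_m$. Induction on $k$
and Borel's lemma then give the result.

On $\pl\bbar{S}$, write $\theta=\sigma N+\eta$ with $\eta$ tangent to
$\pl\bbar{M}$. There \eqref{flow} becomes
\begin{equation}\label{bflow}
\dot{x}=0,\qquad\dot\sigma=-|\eta|^2,\qquad\dot\eta=\sigma\eta.
\end{equation}
The boundary value of $\rho^{-k}f$ is a sum of terms $\sigma^iA(\eta)$, where
$A(\eta)=A(\eta,\dots,\eta)$ and $A$ is a smooth symmetric tensor of rank
$m-i$ on $\pl\bbar{M}$. For $i\geq1$,
\[
(X+k\sigma)\big(\sigma^{i-1}A(\eta)\big)
=(k+m-i)\,\sigma^iA(\eta)-(i-1)\,\sigma^{i-2}|\eta|^2A(\eta).
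\]
Since $k+m-i>0$, we can remove the terms with $i=m,m-1,\dots,1$ in turn. We
obtain $Q\in\mc{P}_{m-1}$ such that $f-X(\rho^kQ)=\rho^kP$, where
$P\in\mc{P}_m$ has boundary value $A(\eta)$ for a single tensor $A$ of rank
$m$.

Let $\omega$ be a unit vector tangent to $\pl\bbar{M}$ at $y$, and let
$z\in SM$ tend to $(y,\omega)$ within $\{\sigma=0\}$. Then
$z\in W_+\cap W_-$ eventually. As $I_m(\rho^kP)=0$ and $X\rho=\sigma\rho$,
\[
0=\rho(z)^{-k}\int_\rr(\rho^kP)(\varphi_t(z))\,dt
=\int_\rr\exp\Big(k\int_0^t\sigma(\varphi_s(z))\,ds\Big)P(\varphi_t(z))\,dt.
\]
By \eqref{decay} the last integrand is $\mc{O}(e^{-|t|/2})$, uniformly in
$z$. The solution of \eqref{bflow} through $(y,\omega)$ is
$\sigma=-\tanh t$, $\eta=\omega/\cosh t$, so dominated convergence yields
\[
0=A(\omega)\int_\rr(\cosh t)^{-k-m}\,dt.
\]
Hence $A=0$, that is, $P\in\rho\mc{P}_m$.
\end{proof}

\section{Transport equation and X-ray transform}

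\subsection{The solution away from the trapped set}
The derivative estimate in the next proof also appears in \cite{GGSU}.

\begin{lemm}\label{solution}
Let $f\in C^\infty(\bbar{S})$ be flat, with integral zero over each orbit in
$\Omega_+\cap\Omega_-$. Then there is a flat $u\in C^\infty(\Omega)$ with
$Xu=f$.
\end{lemm}
\begin{proof}
Set $u_\pm:=-\int_0^{\pm\infty}f\circ\varphi_t\,dt$ on $\Omega_\pm$. Write
$|f|_j(z)$ for the norm of the $j$-jet of $f$ at $z$, with respect to a
smooth metric on $\bbar{S}$. Since $\bbar{S}$ is compact, iterating the chain
rule over unit time intervals gives
$|f\circ\varphi_t|_j(z)\leq C_je^{c_j|t|}|f|_j(\varphi_t(z))$. By flatness
and \eqref{decay}, for all $j$ and $k$,
\[
|f\circ\varphi_{\pm t}|_j(z)\leq C_{j,k}\,e^{(c_j-k/2)t}\rho(z)^k,
\qquad z\in W_\pm,\ t\geq0.
\]
So $u_\pm$ is smooth in the interior of $W_\pm$, and all its derivatives are
$\mc{O}(\rho^\infty)$ there. The relation
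$u_\pm=u_\pm\circ\varphi_t-\int_0^tf\circ\varphi_s\,ds$ shows that $u_\pm$ is
smooth on $\Omega_\pm$, with $Xu_\pm=f$. By hypothesis $u_+=u_-$ on
$\Omega_+\cap\Omega_-$, so together they define $u\in C^\infty(\Omega)$. It
is flat because the union of the interiors of $W_\pm$ is dense in
$\{\rho<\eps\}$.
\end{proof}

\subsection{Extension across a hyperbolic trapped set}

\begin{prop}\label{removable}
Assume that $K$ is hyperbolic. Let $f\in C^\infty(SM)$ and
$u\in C^\infty(\Omega)$ satisfy $Xu=f$ on $\Omega$. Then $\Omega$ is dense,
and $u$ extends to a locally Lipschitz solution of $Xu=f$ on $SM$.
\end{prop}

The idea is to join nearby points by short curves, each of which either
follows the flow or is contracted by it, in one time direction, until it has
left a fixed neighborhood of $K$.

Fix $p\in K$. Use normal coordinates to identify a neighborhood of $p$ with a
ball in $T_p(SM)$, and denote the norm of this vector space by $|\cdot|_p$.
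In this chart we can subtract points, and regard $\zeta\in T_p(SM)$ as a
constant vector field.

\begin{lemm}\label{move}
In the setting of Proposition~\ref{removable}, let $0<\de\leq1$. There are
$a,C>0$ such that, for all $z\in\Omega$ and
$\zeta\in\rr X(p)\cup E_s(p)\cup E_u(p)$ with $|z|_p,|\zeta|_p<a$, some
$z'\in\Omega$ satisfies
\begin{equation}\label{step}
|z'-z-\zeta|_p\leq\de|\zeta|_p,\qquad |u(z')-u(z)|\leq C|\zeta|_p.
\end{equation}
\end{lemm}
\begin{proof}
If $\zeta=tX(p)$, take $z'=\varphi_t(z)$. Time reversal exchanges the other
two cases, so let $0\neq\zeta\in E_s(p)$. It suffices to prove \eqref{step},
with $\de/2$ in place of $\de$, for $z\in\Omega_+$. Indeed, by
Lemma~\ref{escape} we can first move $z$ into $\Omega_+$ while changing both
$z$ and $u(z)$ by less than $\de|\zeta|_p/2$.

\emph{Cones.} The bundles $E_s$ and $E_u$ have rank $n$, since by \eqref{hyp}
they are isotropic for the invariant symplectic form on $X^\perp$. Extend the
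splitting continuously to a neighborhood of $K$, let $\Pi$ be the projection
onto $E_s$ along $\rr X\oplus E_u$, and put
\[
\mc{C}:=\{\xi;\ |\xi-\Pi\xi|\leq\tfrac{\de}{4}|\Pi\xi|\},\qquad
K_r:=\{y\in SM;\ \dist(y,K)<r\}.
\]
Over $K$, as $T\to+\infty$, the map $d\varphi_{-T}$ expands $E_s$
exponentially and remains bounded on $\rr X\oplus E_u$. Fix $T$ so large that
over $K$ it sends the unit vectors of $\mc{C}$ to vectors of norm greater
than $2$ which satisfy the cone inequality strictly, and set
$\Phi:=\varphi_T$. By compactness there is $r>0$ such that
\begin{equation}\label{cone}
d\Phi^{-1}\xi\in\mc{C}\quad\text{and}\quad|d\Phi^{-1}\xi|\geq2|\xi|
\qquad\text{for all }\xi\in\mc{C}\text{ over }K_r.
\end{equation}
Choose $0<b<r/2$ with $\Phi(K_b)\subset K_{r/2}$, and require $a<b/4$.

\emph{Directions in which $du$ is bounded.} As $z\in\Omega_+\cap K_b$, there
is a first integer $\ell\geq1$ with $\Phi^\ell z\notin K_b$. Consider the open
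set
\[
V:=\{y\in SM;\ \dist(\Phi^jy,\Phi^jz)<b/2\text{ for }0\leq j\leq\ell\}.
\]
We have $\Phi^j(V)\subset K_r$ for $0\leq j\leq\ell$ and
$\Phi^\ell(V)\subset K_r\setminus K_{b/2}$. In particular $V\subset\Omega$.
By \eqref{cone}, the continuous bundle $L:=d\Phi^{-\ell}(\ran\Pi)$ over $V$
lies in $\mc{C}$, and
\begin{equation}\label{contract}
|d\Phi^j\xi|\leq2^{-j}|\xi|,\qquad\xi\in L,\quad 0\leq j\leq\ell.
\end{equation}
With $f_T:=\int_0^Tf\circ\varphi_t\,dt$, we have
$u=u\circ\Phi^\ell-\sum_{j=0}^{\ell-1}f_T\circ\Phi^j$ on $\Omega$. Therefore
\begin{equation}\label{du}
|du(\xi)|\leq\Big(\sup_{K_r\setminus K_{b/2}}|du|+2\sup_{K_r}|df_T|\Big)|\xi|,
\qquad\xi\in L.
\end{equation}
The constant is finite, since $K_r\setminus K_{b/2}$ is relatively compact in
$\Omega$, and it does not depend on $z$ or $\ell$.

\emph{A curve tangent to $L$.} Let $B:=\{|y|_p<3a\}$. Since
$L\subset\mc{C}$, the map $\Pi:L\to\ran\Pi$ is injective, hence bijective.
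Let $Y$ be the continuous section of $L$ over $V\cap B$ with
$\Pi Y=\Pi\zeta$. Then
\[
|Y-\zeta|\leq\tfrac{\de}{4}|\Pi\zeta|+|\Pi\zeta-\zeta|.
\]
At $p$ we have $\Pi\zeta=\zeta$ and $|\cdot|=|\cdot|_p$. So if $a$ is small,
independently of $z$, $\ell$ and $\zeta$,
\begin{equation}\label{Y}
|Y-\zeta|_p\leq\tfrac{\de}{2}|\zeta|_p,\qquad|Y|\leq2|\zeta|_p.
\end{equation}
By Peano's theorem, $Y$ has a maximal integral curve $c$ with $c(0)=z$. For
$s\in[0,1]$ in its domain, \eqref{Y} and \eqref{contract} give
\[
|c(s)|_p\leq\tfrac52a,\qquad
\dist(\Phi^jc(s),\Phi^jz)\leq2a<b/2\quad(0\leq j\leq\ell).
\]
These bounds confine $c$ to a compact subset of $V\cap B$, so $c$ is defined
on all of $[0,1]$. By \eqref{du} and \eqref{Y}, the point $z':=c(1)$ is as
required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{removable}]
Let $p\in K$. Choose $\kappa\geq1$ so that the norms of the three components
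of any $\zeta\in T_p(SM)$ add up to at most $\kappa|\zeta|_p$, and take $a,C$
from Lemma~\ref{move} with $\de=1/(2\kappa)$. Let $U$ be the ball of radius
$a/(7\kappa)$ about $p$, and let $z\in U\cap\Omega$ and $y\in U$. Applying
the lemma successively with the three components of $y-z$, we reach a point
$z_1\in\Omega$ with
\[
|y-z_1|_p\leq\tfrac12|y-z|_p,\qquad|u(z_1)-u(z)|\leq C\kappa|y-z|_p.
\]
Now repeat with $z_1$ in place of $z$, and so on. Every point used lies
within $3\kappa|y-z|_p$ of $y$, hence has norm less than $a$, so the lemma
applies each time. We obtain $z_j\in\Omega$ with
\[
z_j\to y,\qquad|u(z_j)-u(z)|\leq2C\kappa|y-z|_p.
\]
Thus $U$ lies in the closure of $\Omega$ as soon as it meets $\Omega$. This
closure is therefore open, and equals the connected manifold $SM$. Taking
$y\in U\cap\Omega$ shows that $u$ is Lipschitz on $U\cap\Omega$. So $u$ has a
locally Lipschitz extension, and the relation
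$u\circ\varphi_t-u=\int_0^tf\circ\varphi_s\,ds$ extends to $SM$ by
continuity.
\end{proof}

\subsection{Energy identity and injectivity on tensors}
Let $\mc{Z}\to SM$ be the bundle with fiber $v^\perp\subset T_xM$ at $(x,v)$.
The gradient of a function $w$ on $SM$ consists of $Xw$ and of horizontal and
vertical parts $\hg w$ and $\vg w$, viewed as sections of $\mc{Z}$. On such
sections $X$ acts by covariant differentiation along geodesics, and we set
$\mc{R}Z:=R(Z,v)v$, with $R$ the curvature tensor. We write $\|\cdot\|$ and
$(\cdot,\cdot)$ for the norm and scalar product of $L^2(SM)$; all functions
may be taken real. The standard commutator formulas \cite[Lemma 2.1]{PSU},
the last one in integrated form, are
\begin{gather}
X\vg=\vg X-\hg,\qquad X\hg=\hg X+\mc{R}\vg,\label{comm}\\
(\vg F,\hg w)-(\hg F,\vg w)=n(F,Xw),\qquad
F\in C^\infty(SM),\ w\in C_c^\infty(SM).\label{comm3}
\end{gather}

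The identities \eqref{comm} also hold on distributions. In smooth coordinates
on $\bbar{S}$, the Sasaki metric and its inverse grow at most like powers of
$\rho^{-1}$. Hence a flat locally Lipschitz function and its gradient are
bounded by $C_k\rho^k$ for every $k$, and the function is a limit in
$H^1(SM)$ of elements of $C_c^\infty(SM)$. So \eqref{comm3} holds for such
$w$ when $F$ is smooth and flat.

Let $\mc{D}$ be the space of $L^2$ sections $Z$ of $\mc{Z}$ with $XZ\in L^2$.
By Fubini's theorem in flow boxes, such a section restricts to a locally
$H^1$ vector field, with covariant derivative $XZ$, along almost every orbit.
Integrating the product rule over a unit time interval and then over $SM$,
we get from the invariance of the measure
\begin{equation}\label{skew}
(XZ,H)+(Z,XH)=0,\qquad Z,H\in\mc{D}.
\end{equation}

\begin{lemm}[Pestov identity]\label{pestov}
Let $u$ be a flat locally Lipschitz function on $SM$ with $Xu$ smooth, and
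let $q$ be a flat locally Lipschitz symmetric tensor. Put $w=u-q$, $F=Xw$,
$Z=\vg w$ and $H=\hg w$. Then
\begin{equation}\label{energy}
\|H\|^2-(\mc{R}Z,Z)+n\|F\|^2=2(\vg F,H).
\end{equation}
\end{lemm}
\begin{proof}
Suppose first that $q$ is smooth, so that $F$ is smooth and flat. By
\eqref{comm}, $XZ=\vg F-H$ and $XH=\hg F+\mc{R}Z$. Thus $Z,H\in\mc{D}$, and
\eqref{skew} reads
\[
(\vg F,H)-\|H\|^2+(\hg F,Z)+(\mc{R}Z,Z)=0.
\]
By \eqref{comm3}, $(\hg F,Z)=(\vg F,H)-n\|F\|^2$, and \eqref{energy} follows.
In general $q$ is smooth near the boundary, so it is an $H^1$ limit of smooth
tensors which agree with it outside a fixed compact set. Each of $F$,
$\vg F$, $Z$, $H$ involves at most one derivative of the coefficients of $q$,
so we can pass to the limit.
\end{proof}

The equality case of the next lemma is handled by minimization, as in
\cite{GGSU}.

\begin{lemm}\label{index}
Let $(M,g)$ be as in Theorem~\ref{main}. Then
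$\mc{A}(Z):=\|XZ\|^2-(\mc{R}Z,Z)\geq0$ for all $Z\in\mc{D}$. If
$\mc{A}(Z)=0$ and $|Z|+|XZ|\leq C_k\rho^k$ for every $k$, then $Z=0$.
\end{lemm}
\begin{proof}
Let $\psi\in C_c^\infty(\rr)$ with $\int\psi^2=1$. As there are no conjugate
points, the index form of the field $\psi(t)Z(\varphi_t(z))$ is non-negative
for almost every $z$. Integrating in $z$ and using $\int\psi\psi'=0$, we get
$\mc{A}(Z)+\|Z\|^2\int(\psi')^2\geq0$. Since $\int(\psi')^2$ can be
arbitrarily small, $\mc{A}(Z)\geq0$.

If $\mc{A}(Z)=0$, then $Z$ minimizes $\mc{A}$, so $X^2Z+\mc{R}Z=0$ in the
sense of distributions. Along almost every orbit, $Z$ is thus a normal Jacobi
field obeying the assumed bounds. If the orbit is in $K$, this field
corresponds to a vector $\xi\perp X$ with $\sup_{t\in\rr}|d\varphi_t\xi|$
finite, and $\xi=0$ by \eqref{hyp}. If the orbit is in $\Omega$, then by
\eqref{decay} the field and its derivative decay faster than any exponential
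in one time direction. Since $\mc{R}$ is bounded, the field vanishes by
Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{taylor} we may assume that $f$ is flat.
Lemma~\ref{solution} and Proposition~\ref{removable} provide a flat locally
Lipschitz function $u$ on $SM$ with $Xu=f$.

Let $m\leq1$, and apply Lemma~\ref{pestov} with $q=0$. As $XZ=\vg f-H$,
identity \eqref{energy} becomes
\[
\mc{A}(\vg u)=\|\vg f\|^2-n\|f\|^2.
\]
If $m=0$, the right side is $-n\|f\|^2$, so $f=0$ by Lemma~\ref{index}. This
is (i). If $m=1$, the right side vanishes, because a linear function on
$\mathbb{S}^n$ is an eigenfunction of the Laplacian with eigenvalue $n$.
Lemma~\ref{index} gives $\vg u=0$ almost everywhere, so $u$ is a function on
$M$ with $du=f$. It is therefore smooth, and it is flat. This is (ii).

Now let $m>1$. Define the tensor $q$ at each $x$ as the orthogonal projection
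of $u(x,\cdot)$, in $L^2(S_xM)$, onto the homogeneous polynomials of degree
$m-1$. In a local $\bbar{g}$-orthonormal frame this projection does not
depend on $x$, so $q$ is locally Lipschitz and flat. Let $w,F,Z,H$ be as in
Lemma~\ref{pestov}.

On each fiber $w$ is orthogonal to the symmetric tensors of rank $m-1$, and
its horizontal derivatives inherit this property. Indeed, let $\tau$ be a
smooth tensor of this kind and $e$ a vector field on $M$. The derivative of
$w$ along the horizontal lift of $e$ is $\cjg H+Fv,e\cjd$. Since parallel
transport preserves the measure on the fibers, for almost every $x$,
\begin{equation}\label{orth}
\int_{S_xM}\cjg H+Fv,e\cjd\,\tau
=e\Big(\int_{S_xM}w\tau\Big)-\int_{S_xM}w\,\nabla_e\tau=0.
\end{equation}
For almost every $x$, the function $F=f-Dq$ is a homogeneous polynomial of
degree $m$ in $v$. Its Euclidean gradient, which equals $\vg F+mFv$ on
$S_xM$, has components that are homogeneous polynomials of degree $m-1$.
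Letting $e$ and $\tau$ run through local frames in \eqref{orth}, we conclude
that
\[
0=(H+Fv,\vg F+mFv)=(\vg F,H)+m\|F\|^2.
\]
Hence \eqref{energy} becomes
\[
\|H\|^2-(\mc{R}Z,Z)+(n+2m)\|F\|^2=0.
\]
In non-positive curvature this forces $F=0$, that is, $Dq=f$. The symbol of
$D$ is multiplication of polynomials by a non-zero linear form, which is
injective. So $D^*D$ is elliptic and $q$ is smooth in $M$. Being flat, $q$
belongs to $\rho\mc{P}_{m-1}$, which proves (iii).
\end{proof}

\begin{rem}
Some hypothesis on $K$ is needed even in non-positive curvature, as a variant
of the familiar flat cylinder shows. On $\rr\times\mathbb{S}^1$ take
$g=ds^2+h(s)^2d\phi^2$, with $h$ smooth and convex, $h=1$ on $[-1,1]$, and
$h=e^{|s|-2}$ for $|s|$ large. An untrapped geodesic can meet
$\{|s|<1\}$ only by crossing it with $\dot{s}$ constant. Thus $I_0f=0$ for
every odd function $f(s)$ in $C_c^\infty(-1,1)$.
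\end{rem}

\end{document}
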